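\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\ev}{\mathsf{ev}}
\DeclareMathOperator{\Lang}{\mathsf{Lang}}
\DeclareMathOperator{\Words}{\mathsf{W}}
\DeclareMathOperator{\Dec}{\mathsf{Dec}}
\DeclareMathOperator{\Nerve}{\mathsf{N}}
\newcommand*\sq{\square}
\newcommand*\half{\tfrac12}
\newcommand*\evord{\dashrightarrow}
\newcommand*\subsu{\sqsubseteq}
\newcommand*\down{\mathord{\downarrow}}
\newcommand*\silent{\rightsquigarrow}
\newcommand*\ibullet{\mathord{\vcenter{\hbox{\tiny$\bullet$}}}}
\newcommand*\ilo[3]{{}_{#1}{#2}_{#3}}
\newcommand*\glue[1]{\langle #1\rangle}
\newcommand*\sem[1]{\llbracket #1\rrbracket}
\newcommand*\cA{\mathcal{A}}
\newcommand*\cB{\mathcal{B}}

\title[A short proof of the Kleene theorem for HDAs]{A Short Proof of the
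  Kleene Theorem\\ for Higher-Dimensional Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of the Kleene theorem of
  Fahrenberg, Johansen, Struth and Ziemia\'nski, which identifies the
  languages of finite higher-dimensional automata with the rational
  languages of interval pomsets with interfaces. The proof never glues
  higher-dimensional automata. Gluing composition and Kleene plus are
  computed on words, and a single construction turns any finite word
  automaton into a higher-dimensional automaton for the subsumption
  closure of its behaviour. This construction adds a finite buffer to
  the automaton and then collects all cubes that map into the result.
\end{abstract}

\maketitle

\section{Introduction}

Higher-dimensional automata (HDAs), which go back to Pratt and van
Glabbeek \cite{Pratt,Glabbeek}, extend finite automata by cells in
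which several events are active at once. Their executions are described
by interval pomsets with interfaces, or ipomsets, and their languages
are closed under subsumption, that is, under making executions more
sequential \cite{Lang}. Fahrenberg, Johansen, Struth and Ziemia\'nski
have shown that the languages of finite HDAs are exactly those generated
from singletons by union, gluing composition, parallel composition and
Kleene plus \cite{KleeneHDA}.

The hard part of their theorem is closure under gluing composition and
Kleene plus. Identifying an accept cell with a start cell also
identifies their faces, and this creates unwanted paths. The original
proof controls these paths by means of HDAs with interfaces,
translations to and from HDAs, cylinders and their lifting properties, a
normal form for paths, several gluing constructions, and reductions to
simple and to separated languages \cite[Sections~10--15]{KleeneHDA}.
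Bazille, Dubut, Fahrenberg and Ziemia\'nski have recently given a much
simpler proof of a Kleene theorem for \emph{partial} HDAs
\cite{Variants}. That is a different statement: faces may be missing,
and languages need not be closed under subsumption.

Here we prove the original theorem at little extra cost. An interval
ipomset can be written as a word whose letters start or terminate
events, and on such words gluing is concatenation. So the main task is
to turn an arbitrary finite automaton over these letters into an HDA for
the subsumption closure of what it accepts. We treat subsumption and
faces separately. A finite \emph{buffer} lets events start later and
terminate earlier than the automaton prescribes, which yields the
subsumption closure. The \emph{nerve} of the buffered automaton has all
maps from cubes into it as cells, so that faces are given by
restriction. These two definitions and the four short lemmas of
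Section~\ref{s:buffer} replace the six sections cited above.

Several ingredients are not new. Words of starters and terminators and
automata over them are studied in \cite{MN,Presenting}. Track objects
and their basic properties come from \cite{Lang,KleeneHDA}, as do the
use of tensor products for parallel composition and the argument that
regular languages are rational. We reprove what we need of these. Beyond
elementary properties of the definitions, the only result that we assume
is Kleene's theorem for words.

Sections~\ref{s:hda} to~\ref{s:exec} contain the definitions.
Section~\ref{s:kleene} states the theorem and derives it from three
propositions. Two of them are proved in Section~\ref{s:tracks} and the
main one in Section~\ref{s:buffer}. Further related work is discussed in
Section~\ref{s:conclusion}.

\section{Higher-dimensional automata}
\label{s:hda}

Let $\Sigma$ be an alphabet. A \emph{conclist} is a finite set $U$ with
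a strict total order $\evord$ and a labelling $U\to\Sigma$. Subsets of
conclists are conclists. There is at most one isomorphism between two
conclists, and we use it tacitly to identify them.

A \emph{higher-dimensional automaton} is a finite set $X$ of
\emph{cells}, some of which are designated as \emph{start} cells and
some as \emph{accept} cells. Each cell $x$ has a conclist $\ev(x)$ and,
for all disjoint $A,B\subseteq\ev(x)$, a \emph{face}
$\delta_{A,B}(x)\in X$ with conclist $\ev(x)\setminus(A\cup B)$, subject
to
\begin{equation}
  \label{e:faces}
  \delta_{\emptyset,\emptyset}(x)=x,\qquad
  \delta_{C,D}(\delta_{A,B}(x))=\delta_{A\cup C,B\cup D}(x).
\end{equation}
In this face the events of $A$ are yet to start and those of $B$ are
over. We put $\delta^0_A=\delta_{A,\emptyset}$ and
$\delta^1_B=\delta_{\emptyset,B}$. This is the presheaf definition of
\cite{KleeneHDA} in elementary terms. An \emph{HDA-map} is a function on
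cells that preserves conclists, face maps, start cells and accept cells.

\section{Pomsets with interfaces}
\label{s:ipomsets}

\subsection*{Ipomsets and compositions}

An \emph{iposet} is a finite $\Sigma$-labelled set $P$ of events with
two strict partial orders, the \emph{precedence} $<$ and the \emph{event
order} $\evord$, a \emph{source interface} $S_P$ of $<$-minimal events
and a \emph{target interface} $T_P$ of $<$-maximal events. Distinct
$<$-incomparable events are called \emph{concurrent} and must be
$\evord$-comparable. Thus every $<$-antichain, and in particular each
interface, is a conclist.

A \emph{subsumption} $P\to Q$ is a bijection that preserves labels, maps
$S_P$ onto $S_Q$ and $T_P$ onto $T_Q$, reflects $<$, and preserves
$\evord$ between concurrent events. If there is one, we write
$P\subsu Q$. An \emph{ipomset} is an iposet up to subsumptions whose
inverses are subsumptions, so that the event order matters only between
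concurrent events. It is \emph{interval} if one can assign closed real
intervals to its events in such a way that $p<p'$ precisely when the
interval of $p$ lies strictly to the left of that of $p'$.

The \emph{parallel composition} $P\parallel Q$ is the disjoint union of
$P$ and $Q$, with $p\evord p'$ added for all $p\in P$ and $p'\in Q$. The
\emph{gluing composition} $P*Q$ is defined if the conclists $T_P$ and
$S_Q$ are isomorphic, and is obtained from the disjoint union by
identifying them. Its interfaces are $S_P$ and $T_Q$, its event order is
generated by those of $P$ and $Q$, and its precedence is
\[
  {<_P}\cup{<_Q}\cup\big((P\setminus T_P)\times(Q\setminus S_Q)\big).
\]
Both compositions are associative. They are also monotone with respect
to $\subsu$, since the union of subsumptions between the factors is a
subsumption between the composites.

\subsection*{Rational languages}

For a set $L$ of ipomsets, let $L\down$ be the set of \emph{interval}
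ipomsets $P$ with $P\subsu Q$ for some $Q\in L$. We call $L$ a
\emph{language} if $L=L\down$. For languages $L$ and $M$, put
\begin{align*}
  L*M&=\{P*Q\mid P\in L,\ Q\in M,\ T_P\cong S_Q\}\down,\\
  L\parallel M&=\{P\parallel Q\mid P\in L,\ Q\in M\}\down,\\
  L^+&=L\cup(L*L)\cup(L*L*L)\cup\dotsb.
\end{align*}
A language is \emph{rational} if it can be built by $\cup$, $*$,
$\parallel$ and $^+$ from
\begin{equation}
  \label{e:generators}
  \emptyset,\quad\{\varepsilon\},\quad\{[a]\},\quad\{[\ibullet a]\},\quad
  \{[a\ibullet]\},\quad\{[\ibullet a\ibullet]\}\qquad(a\in\Sigma).
\end{equation}
Here $\varepsilon$ is the empty ipomset. The other ipomsets have one
event, which a bullet on the left or right places in the source or
target interface.

\subsection*{Step decompositions}

For a conclist $U$ and $S,T\subseteq U$, let $\ilo SUT$ be the ipomset
on $U$ with empty precedence and interfaces $S$ and $T$. It is a
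\emph{starter} if $T=U$, a \emph{terminator} if $S=U$, and a \emph{step}
in either case. The \emph{identities} $\ilo UUU$ are both starters and
terminators; they are the units of gluing.

By a \emph{word} we always mean a non-empty finite sequence of steps. A
word $w=s_1\dotsm s_n$ is \emph{coherent} if $\glue w=s_1*\dotsm*s_n$ is
defined. In that case we write $U_0,\dotsc,U_n$ for the subsets of
$\glue w$ such that $s_i$ has source interface $U_{i-1}$ and target
interface $U_i$. The following facts are well known \cite{Lang,MN}.

\begin{lem}
  \label{l:steps}
  Let $w=s_1\dotsm s_n$ be coherent. For each event $p$ of $\glue w$,
  the indices $i$ with $p\in U_i$ form a non-empty interval
  $[b(p),e(p)]$, and $p<p'$ if and only if $e(p)<b(p')$. The ipomsets
  of the form $\glue w$ are exactly the interval ipomsets.
\end{lem}

\begin{proof}
  The events of $s_i$ are those of $U_{i-1}\cup U_i$, and gluing only
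  identifies events of consecutive letters. This gives the intervals.
  The description of $<$ follows by induction on $n$: appending a
  terminator adds no events and no precedences, and appending a starter
  puts its new events after exactly those old events that are not in
  the previous target interface. In particular, $\glue w$ is interval.

  Conversely, take an interval representation of an ipomset $P$. As
  source events are minimal and target events maximal, we can extend
  their intervals to $-\infty$ and $+\infty$, respectively, without
  changing the order represented. Begin with the set $S_P$ and run
  through the finite endpoints in increasing order, left endpoints first
  in case of ties. Add each event at its left endpoint and remove it at
  its right one. This gives a sequence of antichains from $S_P$ to
  $T_P$, and hence a coherent word $w$ (a single identity if there are
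  no finite endpoints). Since $p<p'$ exactly when $p$ is removed before
  $p'$ is added, the first part shows that $\glue w=P$.
\end{proof}

For a set $K$ of words and a set $L$ of ipomsets, define
\[
  \sem K=\{\glue w\mid w\in K\text{ coherent}\}\down,\qquad
  \Dec(L)=\{w\text{ coherent}\mid\glue w\in L\}.
\]
By Lemma~\ref{l:steps}, every language $L$ satisfies
$L=\{\glue w\mid w\in\Dec(L)\}=\sem{\Dec(L)}$.

\begin{lem}
  \label{l:hom}
  The map $\sem-$ preserves unions, $\sem{KK'}=\sem K*\sem{K'}$ and
  $\sem{K^+}=\sem K^+$.
\end{lem}

\begin{proof}
  Arbitrary unions are clearly preserved. A word $vv'$ is coherent if
  and only if $v$ and $v'$ are coherent and $\glue v*\glue{v'}$ is
  defined, and then $\glue{vv'}=\glue v*\glue{v'}$. The second claim
  follows because subsumptions preserve interfaces and gluing is
  monotone. The third follows from the first two.
\end{proof}

\section{Executions of higher-dimensional automata}
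\label{s:exec}

An \emph{automaton} is an ordinary nondeterministic automaton with
finitely many states and finitely many transitions, which are labelled
by steps. We write $\Words(\cA)$ for the set of (non-empty) words
accepted by $\cA$; they need not be coherent. A \emph{map of automata}
$\cA\to\cB$ is a function on states that preserves start states, accept
states and labelled transitions. If there is one, then
$\Words(\cA)\subseteq\Words(\cB)$.

Sets of the form $\Words(\cA)$ are called \emph{recognisable}. We use
Kleene's theorem \cite{Kleene} in its form for non-empty words: the
recognisable sets are exactly those built from $\emptyset$ and the
one-letter sets $\{s\}$ by union, concatenation and $^+$.

We regard every HDA $X$ as an automaton whose states are its cells. For
each cell $x$ with conclist $U$ and each $A\subseteq U$ there are
transitions
\[
  \delta^0_A(x)\xrightarrow{\ \ilo{U\setminus A}UU\ }x
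  \qquad\text{and}\qquad
  x\xrightarrow{\ \ilo UU{U\setminus A}\ }\delta^1_A(x).
\]
HDA-maps are then maps of automata. All words in $\Words(X)$ are
coherent, and we put
\[
  \Lang(X)=\{\glue w\mid w\in\Words(X)\}.
\]
Sets of this form are called \emph{regular}. The case $A=\emptyset$
gives every cell a loop labelled by an identity. These loops play the
role of the paths of length $0$ in \cite{KleeneHDA} and do not affect
the ipomsets of other paths, so $\Lang(X)$ is the set defined there.

\section{Kleene theorem}
\label{s:kleene}

\begin{thm}[\cite{KleeneHDA}]
  \label{t:kleene}
  The regular sets of ipomsets are exactly the rational languages.
\end{thm}

We derive the theorem from three propositions. The first two lead from
HDAs to words and are proved in Section~\ref{s:tracks}.

\begin{prop}
  \label{p:closed}
  For every HDA $X$, the set $\Lang(X)$ is a language and
  $\Words(X)=\Dec(\Lang(X))$.
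\end{prop}

\begin{prop}
  \label{p:parallel}
  If $L$ and $M$ are regular, then $\Dec(L\parallel M)$ is recognisable.
\end{prop}

The third leads back from words to HDAs and is proved in
Section~\ref{s:buffer}.

\begin{prop}
  \label{p:main}
  If $K$ is recognisable, then $\sem K$ is regular.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:kleene}]
  Proposition~\ref{p:closed} gives $\Lang(X)=\sem{\Words(X)}$. Together
  with Proposition~\ref{p:main}, this shows that the regular sets are
  exactly the $\sem K$ with $K$ recognisable.

  Each step $s$ is empty or a parallel composition of one-event
  ipomsets, so $\sem{\{s\}}=\{s\}\down$ is rational. By Kleene's theorem
  for words and Lemma~\ref{l:hom}, $\sem K$ is therefore rational for
  every recognisable $K$.

  Conversely, each language in \eqref{e:generators} is $\sem K$ for a
  set $K$ of at most one word, and hence regular. Regular languages are
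  closed under $\cup$, $*$ and $^+$ by Lemma~\ref{l:hom} and Kleene's
  theorem for words. They are closed under $\parallel$ by
  Proposition~\ref{p:parallel}, because
  $L\parallel M=\sem{\Dec(L\parallel M)}$.
\end{proof}

\section{Track objects}
\label{s:tracks}

\subsection*{Cuts}

A \emph{cut} of an ipomset $P$, which need not be interval, is a
function $c:P\to\{0,\half,1\}$ such that
\[
  p<p'\implies c(p)=1\ \text{ or }\ c(p')=0.
\]
The three values stand for waiting, active and finished. The active
events form an antichain, and thus a conclist $\ev(c)$. For disjoint
$A,B\subseteq\ev(c)$, let $\delta_{A,B}(c)$ be the cut obtained by
changing the values on $A$ to $0$ and those on $B$ to $1$. So the faces
of $c$ are all the functions that agree with $c$ outside $\ev(c)$.

The cuts form an HDA $\sq^P$, the \emph{track object} of $P$
\cite{Lang}. Its start cell is $\half$ on $S_P$ and $0$ elsewhere, and
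its accept cell is $\half$ on $T_P$ and $1$ elsewhere. For $P=\ilo UUU$
we obtain the \emph{cube} $\sq^U$ of all functions $U\to\{0,\half,1\}$.
Its \emph{top cell} $t_U$ is the constant function $\half$.

Let $w=s_1\dotsm s_n$ be coherent. In the notation of
Lemma~\ref{l:steps}, define cuts $d_0,\dotsc,d_n$ of $\glue w$ by
\[
  d_i(p)=
  \begin{cases}
    0&\text{if }i<b(p),\\
    \half&\text{if }b(p)\le i\le e(p),\\
    1&\text{if }e(p)<i.
  \end{cases}
\]
Then $\ev(d_i)=U_i$. If $s_i$ is a starter, then
$d_{i-1}=\delta^0_{U_i\setminus U_{i-1}}(d_i)$, and if it is a
terminator, then $d_i=\delta^1_{U_{i-1}\setminus U_i}(d_{i-1})$. Hence
$d_0,\dotsc,d_n$ is an accepting path in $\sq^{\glue w}$ labelled by
$w$. We call it the \emph{diagonal} of $w$.

\begin{lem}
  \label{l:track}
  $\Words(\sq^Q)=\Dec(\{Q\}\down)$ for every ipomset $Q$.
\end{lem}

\begin{proof}
  A subsumption $\glue w\to Q$ turns each cut of $\glue w$ into a cut of
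  $Q$ with the same conclist. It thus turns the diagonal of $w$ into an
  accepting path in $\sq^Q$ labelled by $w$.

  Conversely, let $c_0,\dotsc,c_n$ be an accepting path in $\sq^Q$
  labelled by $w$. The isomorphisms $U_i\cong\ev(c_i)$ combine to a
  function $f:\glue w\to Q$ that respects labels, interfaces and the
  event order on each $U_i$, hence on all concurrent pairs. For each
  $p\in Q$ we have $c_0(p)\le\half\le c_n(p)$, and each transition
  raises the value of $p$ by $0$ or $\half$. So $p$ is active on a
  non-empty interval of indices, which means that $f$ is bijective. If
  $f(p)<f(p')$, then $c_{b(p')}(f(p))=1$, because $f(p')$ is active in
  this cut. Thus $e(p)<b(p')$, that is, $p<p'$. So $f$ is a subsumption.
\end{proof}

The next lemma locates every cut along the diagonal.

\begin{lem}
  \label{l:window}
  Let $w$ be a coherent word with diagonal $d_0,\dotsc,d_n$. For a cut
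  $c$ of $\glue w$, put
  \[
    \ell(c)=\max\{b(p)\mid c(p)\ne0\},\qquad
    r(c)=\min\{e(p)\mid c(p)\ne1\},
  \]
  where $\max\emptyset=0$ and $\min\emptyset=n$. Then
  $\ell(c)\le r(c)$, and $c$ is a face of $d_i$ if and only if
  $\ell(c)\le i\le r(c)$.
\end{lem}

\begin{proof}
  If $r(c)<\ell(c)$, there are events with $c(p)\ne1$, $c(p')\ne0$ and
  $e(p)<b(p')$. Then $p<p'$, which is impossible for a cut. Further, $c$
  is a face of $d_i$ if and only if $c(p)=0$ whenever $i<b(p)$ and
  $c(p)=1$ whenever $e(p)<i$. These two conditions say that
  $\ell(c)\le i$ and $i\le r(c)$.
\end{proof}

\subsection*{Down-closure}

\begin{proof}[Proof of Proposition~\ref{p:closed}]
  Let $x_0,\dotsc,x_n$ be an accepting path in $X$ labelled by
  $w=s_1\dotsm s_n$, and let $d_0,\dotsc,d_n$ be the diagonal of $w$.
  For a face $c=\delta_{A,B}(d_i)$, put $f_i(c)=\delta_{A,B}(x_i)$.

  If $s_i$ is a starter, then $d_{i-1}=\delta^0_C(d_i)$ and
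  $x_{i-1}=\delta^0_C(x_i)$ for the same set $C$. So $f_{i-1}$ is a
  restriction of $f_i$ by \eqref{e:faces}. If $s_i$ is a terminator,
  then $f_i$ is likewise a restriction of $f_{i-1}$. By
  Lemma~\ref{l:window}, the indices $i$ for which $f_i(c)$ is defined
  form a non-empty interval for every cut $c$. Hence the $f_i$ combine
  to a function $\sq^{\glue w}\to X$. It is an HDA-map, since each $f_i$
  commutes with face maps, $d_0\mapsto x_0$ and $d_n\mapsto x_n$.

  Lemma~\ref{l:track} now gives
  $\Dec(\{\glue w\}\down)\subseteq\Words(X)$. As $w$ was arbitrary,
  \[
    \Dec(\Lang(X)\down)\subseteq\Words(X)\subseteq\Dec(\Lang(X)),
  \]
  and both claims follow by Lemma~\ref{l:steps}.
\end{proof}

\subsection*{Tensor products}

\begin{proof}[Proof of Proposition~\ref{p:parallel}]
  For sets $K$ and $K'$ of words, let $K\otimes K'$ consist of the words
  $(s_1\parallel s'_1)\dotsm(s_n\parallel s'_n)$ such that
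  $s_1\dotsm s_n\in K$, $s'_1\dotsm s'_n\in K'$ and, for each $i$, the
  steps $s_i$ and $s'_i$ are both starters or both terminators. If $K$
  and $K'$ are recognisable, then so is $K\otimes K'$, by the usual
  product of automata.

  A cut of $P\parallel Q$ is a pair of cuts of $P$ and $Q$, and the
  start and accept cells are the pairs of start and accept cells. A
  transition of $\sq^{P\parallel Q}$ is a pair of transitions whose
  labels $s$ and $s'$ are both starters or both terminators, and its
  label is $s\parallel s'$. Hence
  $\Words(\sq^{P\parallel Q})=\Words(\sq^P)\otimes\Words(\sq^Q)$. Taking
  the union over $P\in L$ and $Q\in M$ and applying Lemma~\ref{l:track}
  yields
  \[
    \Dec(L\parallel M)=\Dec(L)\otimes\Dec(M).
  \]
  Both factors are recognisable by Proposition~\ref{p:closed}.
\end{proof}

\section{Buffers and nerves}
\label{s:buffer}

It remains to prove Proposition~\ref{p:main}. Let $K=\Words(\cA)$.
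Passing to a fresh start state, we may assume that no start state of
$\cA$ is an accept state.

\subsection*{Buffers}

We let $\cA$ run in the background. An event that $\cA$ starts enters a
buffer with value $0$. It can then be executed at any time, and $\cA$
may terminate it only when its value has reached $1$.

Formally, let $Y$ be the disjoint union of the cubes $\{q\}\times\sq^U$,
where $q$ ranges over the states of $\cA$ and $U$ over the finitely many
conclists that are interfaces of transition labels of $\cA$. The start
(accept) cells of $Y$ are the $(q,t_U)$ for which $q$ is a start
(accept) state. Each transition $q\to q'$ of $\cA$, with label
$\ilo SUT$, contributes the \emph{silent moves}
\begin{equation}
  \label{e:silent}
  (q,u|_S)\silent(q',u|_T)\qquad
  \text{for $u\in\sq^U$ with $u|_{U\setminus S}=0$ and
    $u|_{U\setminus T}=1$}.
\end{equation}
Write $\silent^*$ for the reflexive transitive closure of $\silent$.

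The \emph{buffered automaton} $\cB$ is obtained by eliminating silent
moves in the usual way. Its states and start states are those of $Y$. It
has a transition $y\xrightarrow{s}z$ whenever $y\silent^*y'$ for some
transition $y'\xrightarrow{s}z$ of $Y$. A state $y$ accepts whenever
$y\silent^*y'$ for some accept cell $y'$ of $Y$.

\begin{exa}
  Let $\cA$ be $q_0\to q_1\to q_2$, where the first transition starts
  two events $a$ and $b$ and the second terminates both. Then $\cB$ can
  execute $a$ before $b$:
  \[
    (q_0,\emptyset)\silent(q_1,00)\to(q_1,\half0)\to(q_1,10)
    \to(q_1,1\half)\to(q_1,11)\silent(q_2,\emptyset).
  \]
\end{exa}

Consider an accepting path $q_0,\dotsc,q_n$ of $\cA$ whose label $v$ is
coherent, with diagonal $d_0,\dotsc,d_n$. For a face $c$ of $d_i$, put
\[
  [c]_i=(q_i,c|_{U_i}).
\]
Then $c\mapsto[c]_i$ is a bijection from the faces of $d_i$ onto the
cube $\{q_i\}\times\sq^{U_i}$. It commutes with face maps, so it
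preserves and reflects labelled transitions. Silent moves advance the
index and leave the cut unchanged:

\begin{lem}
  \label{l:silent}
  The silent moves contributed by the $i$-th transition of the path are
  exactly the $[c]_{i-1}\silent[c]_i$, where $c$ is a common face of
  $d_{i-1}$ and $d_i$.
\end{lem}

\begin{proof}
  Let $U=U_{i-1}\cup U_i$. The cuts $d_{i-1}$ and $d_i$ agree outside
  $U$. The first is $0$ on $U\setminus U_{i-1}$ and the second is $1$ on
  $U\setminus U_i$. So the restrictions to $U$ of their common faces are
  exactly the functions $u$ in \eqref{e:silent}.
\end{proof}

\begin{lem}
  \label{l:sound}
  Every $w\in\Words(\cB)$ lies in $\Words(\sq^{\glue v})$ for some
  coherent $v\in K$.
\end{lem}

\begin{proof}
  Expand an accepting path for $w$ into a sequence of silent moves and
  transitions of $Y$ that leads from a start cell to an accept cell of
  $Y$. Transitions of $Y$ stay within one cube $\{q\}\times\sq^U$. The
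  silent moves therefore come from an accepting path $q_0,\dotsc,q_n$ of
  $\cA$ in which consecutive labels have matching interfaces. As no
  start state of $\cA$ accepts, $n\ge1$. So the label $v$ of this path
  is a coherent word in $K$.

  A cell visited after exactly $i$ silent moves equals $[c]_i$ for a
  unique face $c$ of $d_i$. Replace it by $c$. Silent moves become
  equalities by Lemma~\ref{l:silent}, and transitions of $Y$ become
  transitions of $\sq^{\glue v}$ with the same labels. The first and
  last cells are top cells and become $d_0$ and $d_n$. We obtain an
  accepting path in $\sq^{\glue v}$ labelled by $w$.
\end{proof}

In the other direction we map a whole track object into $\cB$ at once.
The rule is to advance $\cA$ only as far as the cut requires.

\begin{lem}
  \label{l:complete}
  For every coherent $v\in K$ there is a map of automata
  $\sigma:\sq^{\glue v}\to\cB$.
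\end{lem}

\begin{proof}
  Choose an accepting path $q_0,\dotsc,q_n$ of $\cA$ labelled by $v$ and
  put $\sigma(c)=[c]_{\ell(c)}$. By Lemmas~\ref{l:window}
  and~\ref{l:silent}, this is well defined and
  \[
    \sigma(c)\silent^*[c]_i\qquad\text{whenever $c$ is a face of $d_i$}.
  \]
  So $\sigma(d_n)\silent^*[d_n]_n=(q_n,t_{U_n})$, and $\sigma(d_n)$ is
  an accept state. Since $\ell(d_0)=0$, the state
  $\sigma(d_0)=(q_0,t_{U_0})$ is a start state.

  Let $c\xrightarrow{s}c'$ be a transition and $i=\ell(c')$. If $s$ is a
  starter, then $c$ is a face of $c'$. If $s$ is a terminator, then $c$
  and $c'$ vanish on the same events, so $\ell(c)=i$. In both cases $c$
  and $c'$ are faces of $d_i$, and
  \[
    \sigma(c)\silent^*[c]_i\xrightarrow{s}[c']_i=\sigma(c').
  \]
  Thus $\sigma(c)\xrightarrow{s}\sigma(c')$ is a transition of $\cB$.
\end{proof}

\subsection*{Nerves}

The \emph{nerve} $\Nerve(\cB)$ of the automaton $\cB$ is the following
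HDA.
\begin{itemize}
\item A cell with conclist $U$ is a function $x$ from $\sq^U$ to the
  states of $\cB$ such that $x(c)\xrightarrow{s}x(c')$ in $\cB$ whenever
  $c\xrightarrow{s}c'$ in $\sq^U$.
\item Its faces are $\delta_{A,B}(x)=x\circ j_{A,B}$, where
  $j_{A,B}:\sq^{U\setminus(A\cup B)}\to\sq^U$ extends a function by $0$
  on $A$ and by $1$ on $B$.
\item It is a start (accept) cell if $x(t_U)$ is a start (accept) state
  of $\cB$.
\end{itemize}
Faces are cells because $j_{A,B}$ preserves labelled transitions, and
\eqref{e:faces} holds because $j_{\emptyset,\emptyset}$ is the identity
and $j_{A,B}\circ j_{C,D}=j_{A\cup C,B\cup D}$. A cell with conclist $U$
sends the loop at $t_U$ to a transition of $\cB$ labelled by
$\ilo UUU$. So only finitely many conclists occur, and $\Nerve(\cB)$ is
finite.

\begin{lem}
  \label{l:nerve}
  We have $\Words(\Nerve(\cB))\subseteq\Words(\cB)$. If $Z$ is an HDA
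  and $\sigma:Z\to\cB$ a map of automata, then
  $\Words(Z)\subseteq\Words(\Nerve(\cB))$.
\end{lem}

\begin{proof}
  For a cell $x$ with conclist $U$, put $\tau(x)=x(t_U)$. Then
  $\tau(\delta_{A,B}(x))=x(\delta_{A,B}(t_U))$. So $\tau$ sends the
  transitions $\delta^0_A(x)\to x\to\delta^1_A(x)$ to the images under
  $x$ of the transitions $\delta^0_A(t_U)\to t_U\to\delta^1_A(t_U)$,
  which have the same labels. Thus $\tau:\Nerve(\cB)\to\cB$ is a map of
  automata, which proves the first claim.

  For $z\in Z$ with conclist $U$, define $\iota_z:\sq^U\to Z$ by
  $\iota_z(\delta_{A,B}(t_U))=\delta_{A,B}(z)$. It commutes with face
  maps by \eqref{e:faces}, so $\sigma\circ\iota_z$ is a cell of
  $\Nerve(\cB)$. Moreover,
  $\iota_{\delta_{A,B}(z)}=\iota_z\circ j_{A,B}$ and
  $\sigma(\iota_z(t_U))=\sigma(z)$. Hence $z\mapsto\sigma\circ\iota_z$
  is an HDA-map $Z\to\Nerve(\cB)$, which proves the second claim.
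\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
  Lemmas~\ref{l:sound}, \ref{l:complete} and~\ref{l:nerve} give
  \[
    \Words(\Nerve(\cB))\subseteq\Words(\cB)\subseteq
    \bigcup_{v\in K\text{ coherent}}\Words(\sq^{\glue v})
    \subseteq\Words(\Nerve(\cB)).
  \]
  By Lemma~\ref{l:track} the union equals $\Dec(\sem K)$. Therefore
  $\Lang(\Nerve(\cB))=\sem K$.
\end{proof}

This completes the proof of Theorem~\ref{t:kleene}.

\section{Conclusion}
\label{s:conclusion}

We have reduced the Kleene theorem for HDAs to the one for words by a
direct proof of Proposition~\ref{p:main}. As a statement, that
proposition is an easy consequence of the theorem, and the logical
characterisation of regular languages in \cite{BET} relies on the
theorem to pass between words and HDAs. Here the dependency is reversed.
The construction is effective, but we have not tried to make it
economical: if $\cB$ has $m$ states, the evident bound on the number of
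cells of its nerve with conclist $U$ is $m^{3^{|U|}}$.

Both halves of the construction have precursors. The contents of a
buffer resemble the formal faces that are added in the closure of an HDA
with interfaces \cite[Section~11]{KleeneHDA}, and the cylinders of
\cite[Section~12]{KleeneHDA} are explained there as a substitute for
resolving $\varepsilon$-transitions. In our proof silent moves are
eliminated in an ordinary automaton, where no face maps need to be
maintained, and faces are restored afterwards. The nerve is an instance
of a standard construction of right adjoints that goes back to Kan
\cite{Kan}. Right adjoints that fill in cubes are used by Goubault and
Mimram to compare models of concurrency \cite{GM}. Chamoun uses a right
adjoint from relational to ordinary automata in a homotopical proof of
the Kleene theorem for words \cite{Chamoun}; see also \cite{CM}.

HDAs have also been built from languages in the Myhill--Nerode theorem
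of Fahrenberg and Ziemia\'nski \cite{MN} and in its algebraic version by
Erlich, Ledent and Ziemia\'nski \cite{ELZ}. These constructions yield a
finite HDA once a down-closed language is known to have finitely many
quotients or a finite presentation. To obtain the Kleene theorem from
them, one must still show that such finiteness survives the down-closure
in the rational operations. The buffer deals with that difficulty, and
Lemma~\ref{l:complete} then allows the nerve to take the place of a
quotient construction.

\begin{thebibliography}{99}

\bibitem{BET}
A.~Amrane, H.~Bazille, E.~Clement, U.~Fahrenberg, M.~Fortin and
K.~Ziemia\'nski.
B\"uchi--Elgot--Trakhtenbrot theorem for higher-dimensional automata.
arXiv:2505.10461, 2025.

\bibitem{Presenting}
A.~Amrane, H.~Bazille, E.~Clement, U.~Fahrenberg and K.~Ziemia\'nski.
Presenting interval pomsets with interfaces.
In \emph{RAMiCS}, 2024. arXiv:2403.16626.

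\bibitem{Variants}
H.~Bazille, J.~Dubut, U.~Fahrenberg and K.~Ziemia\'nski.
Variants of higher-dimensional automata.
arXiv:2601.17537, 2026.

\bibitem{Chamoun}
Y.~Chamoun.
Combinatorial manifolds and Kleene's theorem, homotopically.
arXiv:2605.21142, 2026.

\bibitem{CM}
Y.~Chamoun and S.~Mimram.
Realization of relational presheaves.
arXiv:2512.08566, 2025.

\bibitem{ELZ}
E.~Erlich, J.~Ledent and K.~Ziemia\'nski.
Algebraic characterization of FO-definable languages of
higher-dimensional automata.
In \emph{CONCUR}, LIPIcs 391, 2026. arXiv:2605.25253.

\bibitem{Lang}
U.~Fahrenberg, C.~Johansen, G.~Struth and K.~Ziemia\'nski.
Languages of higher-dimensional automata.
\emph{Mathematical Structures in Computer Science} 31(5), 2021.
arXiv:2103.07557.

\bibitem{KleeneHDA}
U.~Fahrenberg, C.~Johansen, G.~Struth and K.~Ziemia\'nski.
Kleene theorem for higher-dimensional automata.
\emph{Logical Methods in Computer Science} 20(4:22), 2024.
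arXiv:2202.03791.

\bibitem{MN}
U.~Fahrenberg and K.~Ziemia\'nski.
Myhill--Nerode theorem for higher-dimensional automata.
\emph{Fundamenta Informaticae} 192(3--4):219--259, 2024.

\bibitem{Glabbeek}
R.~J. van Glabbeek.
On the expressiveness of higher dimensional automata.
\emph{Theoretical Computer Science} 356(3):265--290, 2006.

\bibitem{GM}
E.~Goubault and S.~Mimram.
Formal relationships between geometrical and classical models for
concurrency.
arXiv:1004.2818, 2010.

\bibitem{Kan}
D.~M. Kan.
Functors involving c.s.s.\ complexes.
\emph{Transactions of the American Mathematical Society} 87:330--346,
1958.

\bibitem{Kleene}
S.~C. Kleene.
Representation of events in nerve nets and finite automata.
In \emph{Automata Studies}, Princeton University Press, 1956.

\bibitem{Pratt}
V.~R. Pratt.
Modeling concurrency with geometry.
In \emph{POPL}, pages 311--322, 1991.

\end{thebibliography}

\end{document}
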